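\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\a}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\title[Sharp Sobolev estimates with fractal measures]{Sharp Sobolev estimates\\ with fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hardy--Littlewood--Sobolev inequality holds with Lieb's sharp constant for every Frostman measure, whenever the exponent of the kernel is an even integer. Planes are the only extremal measures. For the other exponents we lose an explicit factor, which is smaller than $1.02$ for shells in three dimensions. We then find the best constant in a family of the orthonormal Sobolev estimates of Bez, Rogers and Toyoshima, and in their analogue for the heat semigroup, where a continuum of exponents is allowed. As an application, we determine how strong a shell potential must be to create a bound state in even dimensions $d\ge4$, and we obtain explicit constants in the CLR inequality for singular measures.
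\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\in\N$ and $0<\a\le d$. By a Frostman measure of dimension $\a$ we mean a nonzero, nonnegative Borel measure $\mu$ on $\R^d$ for which
$$
[\mu]_\a:=\sup_{x\in\R^d,\,R>0}R^{-\a}\mu\big(B(x,R)\big)
$$
is finite. Adams \cite{A} showed that this condition alone implies a Hardy--Littlewood--Sobolev inequality.

\begin{theoremA} Let $0<\lambda<\a$ and $p=\frac{2\a}{2\a-\lambda}$. Then there is a $C=C(d,\a,\lambda)$ such that
$$
\iint\frac{f(x)f(y)}{|x-y|^{\lambda}}\,d\mu(x)d\mu(y)\le C\,[\mu]_\a^{\lambda/\a}\|f\|^2_{L^p(d\mu)}
$$
for every Frostman measure $\mu$ of dimension $\a$ and every $f\ge0$.
\end{theoremA}

We ask for the best constant, and for the measures that attain it. Write
$$
\omega_\a:=\frac{\pi^{\a/2}}{\Gamma(1+\frac\a2)},\qquad
\sigma_\a:=\frac{2\pi^{(\a+1)/2}}{\Gamma(\frac{\a+1}2)},\qquad
c_\a(\lambda):=\frac{\Gamma(\frac{\a-\lambda}2)\Gamma(\a)}{2^{\lambda}\,\Gamma(\frac\a2)\Gamma(\a-\frac\lambda2)},\quad \lambda<\a.
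$$
When $\a\in\N$, these are the volume of the unit ball of $\R^\a$, the area of the unit sphere $\Sph^\a$, and the mean of $|\zeta-\zeta'|^{-\lambda}$ over $\Sph^\a\times\Sph^\a$. For Lebesgue measure on an $\a$-dimensional plane we have $[\mu]_\a=\omega_\a$, and Lieb \cite{L1} proved that the supremum of the double integral over $\|f\|_{p}=1$ is $c_\a(\lambda)\sigma_\a^{\lambda/\a}$. His proof uses rearrangement and conformal symmetry, and a general Frostman measure admits neither.

In the third section we prove that, when $\lambda$ is even, no measure does better than the plane. To cover the other exponents too, let $\kappa\in[0,2)$ be such that $\lambda+\kappa$ is an even integer, and put
$$
\eta:=c_d(-\kappa)/c_\a(-\kappa).
$$

\begin{theorem}\label{main} Let $0<\lambda<\a\le d$ and $p=\frac{2\a}{2\a-\lambda}$. Then
\begin{equation}\label{hls}
\iint\frac{f(x)f(y)}{|x-y|^{\lambda}}\,d\mu(x)d\mu(y)\le \eta\, c_\a(\lambda)\Big(\frac{\sigma_\a}{\omega_\a}[\mu]_\a\Big)^{\lambda/\a}\|f\|^2_{L^p(d\mu)}
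\end{equation}
for every Frostman measure $\mu$ of dimension $\a$ and every $f\ge0$.

If $\lambda$ is an even integer, then $\eta=1$. In that case equality holds for a nonzero $f\in L^p(d\mu)$ if and only if $\a\in\N$, the measure $\mu$ is a multiple of Lebesgue measure on an $\a$-dimensional plane, and $f$ is a multiple of $(a^2+|\cdot-b|^2)^{-\a/p}$ for some $a>0$ and $b\in\R^d$.
\end{theorem}

This gives the best constant in Theorem A for all $\a\in\N$ and all even $\lambda$, and shows that it does not depend on the ambient dimension. We also have $\eta=1$ when $\a=d$, which is Lieb's theorem. In the remaining cases we fall short of the sharp constant. We always have $\eta\le 1+1/\a$, and for shells in three dimensions ($d=3$, $\a=2$, $\lambda=1$) we have $\eta=16/(5\pi)<1.02$. We expect that $\eta$ can be removed, but we do not prove this. Nor do we claim that the constant is optimal when $\a\notin\N$.

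For $0<s<d/2$, the operator $D^{-2s}=(-\Delta)^{-s}$ is convolution with $A_{d,s}|\cdot|^{2s-d}$, where $A_{d,s}=4^{-s}\pi^{-d/2}\Gamma(d/2-s)/\Gamma(s)$. Thus Theorem A is equivalent to a Sobolev estimate for $D^{-s}$. Bez, Rogers and Toyoshima \cite[Theorem 1.1]{BRT} recently extended that estimate to orthonormal functions with coefficients in $\ell^{p/2}$, for all $2\le p<q$, following Lieb's work \cite{L2} on Lebesgue measure. Their constant is not explicit. In the fourth section we find the best constant for three values of $p$.

\begin{theorem}\label{ons} Let $p\in\{2,3,4\}$, $p<q<\infty$ and $s=d/2-\a/q$. Suppose that $\lambda:=d-2s$ is an integer, and that it is even unless $p=4$. Then
$$
\bigg\|\sum_j\gamma_j|D^{-s}f_j|^2\bigg\|_{L^{q/2}(d\mu)}\le A_{d,s}\,C_p\Big(\frac{\sigma_\a}{\omega_\a}[\mu]_\a\Big)^{2/q}\|\gamma\|_{\ell^{p/2}}
$$
for all orthonormal systems $(f_j)_j$ in $L^2(\R^d)$ and all complex sequences $\gamma$, where
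$$
C_2=c_\a(\lambda),\qquad C_3=\frac{\Gamma(\frac{\a-\lambda}2)\big(\Gamma(\a)^2\,\Gamma(\a-\frac{3\lambda}2)\big)^{1/3}}{2^\lambda\,\Gamma(\frac\a2)\Gamma(\a-\lambda)},\qquad C_4=c_\a(2\lambda)^{1/2}.
$$
If $\a\in\N$, the constant is attained by Lebesgue measure on a plane.
\end{theorem}

For Lebesgue measure, the sharp inequalities behind the cases $p=3,4$ go back to Lieb \cite{L1}, Beckner \cite{Be2} and Morpurgo \cite{Mo}.

The arguments of \cite{BRT} are built on estimates at a single frequency scale. If the frequencies are cut off with the heat semigroup, then planes are extremal with no arithmetic condition on the exponents. We prove this in the fifth section.

\begin{theorem}\label{heat} Let $2<p<q<\infty$, with $p\notin(3,4)$, and let $t>0$. Then
$$
\bigg\|\sum_j\gamma_j|e^{t\Delta}f_j|^2\bigg\|_{L^{q/2}(d\mu)}\le G^{\a}\,(8\pi t)^{\frac\a q-\frac d2}\Big(\frac{[\mu]_\a}{\omega_\a}\Big)^{2/q}\|\gamma\|_{\ell^{p/2}}
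$$
for all orthonormal systems $(f_j)_j$ in $L^2(\R^d)$ and all complex sequences $\gamma$, where
$$
G:=\sup_{y>0}\frac{(2\sqrt P\,\sinh y)^{1/P}}{(2\sinh ry)^{1/r}},\qquad P:=\frac{q}{q-2},\qquad r:=\frac{p}{p-2}.
$$
If $\a\in\N$, the constant is attained by Lebesgue measure on a plane.
\end{theorem}

Letting $p\to2$, we see that the sharp Young inequality of Beckner \cite{Be1} and Brascamp and Lieb \cite{BL}, for a Gaussian kernel and dual exponents, extends to all Frostman measures. For $r\notin\N$ we have not seen Theorem~\ref{heat} stated even for Lebesgue measure. The range $3<p<4$ is left open, because a convexity property that we use fails there.

Sobolev estimates with measures control the negative spectrum of Schr\"odinger operators with singular potentials. Frank and Laptev \cite{FLa} obtained explicit, and in some cases sharp, bounds for potentials on a hyperplane. For general Frostman measures, the CLR inequality is due to Rozenblum and Tashchiyan \cite{RT} (see also \cite{BRT}), with an unspecified constant. Let $N(V\mu)$ be the number of negative eigenvalues of $-\Delta-V\mu$, where $V\ge0$. The final section contains the following two examples.

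\begin{cor}\label{shell} In $\R^4$, we have $N(V\mu)=0$ whenever
$$
[\mu]_3^2\int V^3d\mu\le \frac{256\pi^4}{9},
$$
and this number cannot be increased. In $\R^3$, the best constant in
$$
N(V\mu)\le L\,[\mu]_2\int V^2d\mu
$$
satisfies $0.025<\frac1{4\pi^2}\le L\le \frac{64e}{25\pi^4}<0.072$.
\end{cor}

Our starting point is Frank and Lieb's rearrangement-free proof \cite{FL} of Lieb's theorem. They normalise the centre of mass of a maximiser, as Hersch \cite{H} did, and test the second variation with the coordinate functions of the sphere. We observe that this can be done in the ambient space, without any symmetry of $\mu$, and that the resulting inequality does not involve $d$. It lowers $\lambda$ by two at the cost of the conformal volume of $\mu$, in the sense of Li and Yau \cite{LY}, and the Frostman condition bounds this volume sharply. So we can induct on $\lambda$.

For Theorem~\ref{heat} the induction is replaced by differentiation along a path of exponents, an idea familiar from Gross's work \cite{G}. The second variation is compared with a double commutator, in the spirit of the sum rules of Harrell and Stubbe \cite{HS}. Here the Frostman condition enters only through the integrals of Gaussians, that is, through the entropy of Colding and Minicozzi \cite{CM}.

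\section{Notation}\label{notation}

For $a>0$ and $b\in\R^d$, we write
$$
J(x)=J_{a,b}(x):=\frac{2a}{a^2+|x-b|^2},\qquad S(x)=S_{a,b}(x):=\frac{\big(2a(x-b),\,a^2-|x-b|^2\big)}{a^2+|x-b|^2}.
$$
Thus $S:\R^d\to\Sph^d$ is an inverse stereographic projection with conformal factor $J$, and
\begin{equation}\label{chord}
|S(x)-S(y)|^2=J(x)J(y)|x-y|^2.
\end{equation}
For $v=(v',v_{d+1})$ in the open unit ball of $\R^{d+1}$, completing the square gives
\begin{equation}\label{mob}
\frac{\sqrt{1-|v|^2}}{1-v\cdot S_{a,b}}\,J_{a,b}=J_{a',b'},\qquad a'=\frac{a\sqrt{1-|v|^2}}{1+v_{d+1}},\quad b'=b+\frac{av'}{1+v_{d+1}},
\end{equation}
and $v\mapsto(a',b')$ is a diffeomorphism onto $(0,\infty)\times\R^d$.

If $\phi\ge0$ is nonincreasing, then the layer cake formula yields
\begin{equation}\label{cake}
\int\phi(|x-b|)\,d\mu(x)\le \a[\mu]_\a\int_0^\infty\phi(R)R^{\a-1}dR.
\end{equation}
In particular, the conformal volume satisfies
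\begin{equation}\label{vol}
\langle\mu\rangle_\a:=\sup_{a,b}\int J_{a,b}^\a\,d\mu\le\frac{\sigma_\a}{\omega_\a}[\mu]_\a.
\end{equation}
We abbreviate the $L^p(d\mu)$-norm to $\|\cdot\|_p$. Note that $\mu$ has no atoms.

The Schatten norm is denoted by $\|\cdot\|_{\Sch^r}$. Let $P$ and $r$ be the H\"older conjugates of $q/2$ and $p/2$, and let $T:L^2(\R^d)\to L^q(d\mu)$ be bounded. By the duality of the Lebesgue spaces and of the Schatten classes (see \cite[Lemma 3]{FS}), the estimate $\|\sum_j\gamma_j|Tf_j|^2\|_{q/2}\le C\|\gamma\|_{\ell^{p/2}}$ for orthonormal systems is equivalent to
\begin{equation}\label{dual}
\big\|V^{1/2}TT^*V^{1/2}\big\|_{\Sch^r(L^2(d\mu))}\le C\|V\|_P,\qquad V\ge0,
\end{equation}
with the same constant. It is enough to check \eqref{dual} for bounded $V$ of compact support.

\section{Proof of Theorem~\ref{main}}

We state the second variation for any number of functions, as three will be needed in the next section.

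\begin{lemma}\label{key} Let $n\ge2$, $0<\theta_1,\dots,\theta_n<1$ and $\Theta=\sum_i\theta_i$, and let $k\ge0$ be a Borel function on $(\R^d)^n$. Suppose that
$$
\Lambda:=\sup\Big\{\int k(x_1,\dots,x_n)\prod_l f_l(x_l)\,d\mu(x_l)\ :\ f_l\ge0,\ \|f_l\|_{1/\theta_l}=1\Big\}
$$
is positive, finite and attained at $(f_1,\dots,f_n)$. Then, for some $J=J_{a,b}$,
$$
\Theta(\Theta-1)\Lambda\le\sum_{i<j}\theta_i\theta_j\int|x_i-x_j|^2J(x_i)J(x_j)\,k(x_1,\dots,x_n)\prod_l f_l(x_l)\,d\mu(x_l).
$$
\end{lemma}

\begin{proof}
Consider the probability measures $d\rho_i=f_i^{1/\theta_i}d\mu$ and $\rho=\Theta^{-1}\sum_i\theta_i\rho_i$. We first choose $(a,b)$ so that
\begin{equation}\label{centre}
\int S_{a,b}\,d\rho=0.
\end{equation}
By \eqref{mob}, the smooth function $(a,b)\mapsto\int\log(J_{a,b}/J_{1,0})\,d\rho$ can be written as
$$
\tfrac12\log(1-|v|^2)-\int\log(1-v\cdot S_{1,0})\,d\rho,\qquad |v|<1.
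$$
As $\rho$ has no atoms, its image on $\Sph^d$ gives mass at most $1/4$ to every sufficiently small cap. The function is therefore at most $\frac14\log(1-|v|)+C$, and so it attains its maximum. Since $(a\nabla_b,-a\partial_a)\log J_{a,b}=S_{a,b}$, we have \eqref{centre} at that point.

Let $\E$ denote expectation with respect to $\Lambda^{-1}k\prod_lf_l(x_l)d\mu(x_l)$. For bounded real~$\psi$, we use $f_ie^{t\theta_i\psi}$ as competitors to find that
$$
\log\E\, e^{t\sum_i\theta_i\psi(x_i)}\le\sum_i\theta_i\log\int e^{t\psi}d\rho_i,\qquad t\in\R,
$$
with equality at $t=0$. Let $\psi$ be a coordinate of $S$. The first derivatives at $t=0$ agree, and so both vanish by \eqref{centre}. The second derivatives then give
$$
\E\Big(\sum_i\theta_i\psi(x_i)\Big)^2\le\sum_i\theta_i\int\psi^2d\rho_i.
$$
Summing over the coordinates, and using $|S|=1$, we obtain
$$
\Theta^2-\sum_{i<j}\theta_i\theta_j\,\E|S(x_i)-S(x_j)|^2=\E\Big|\sum_i\theta_iS(x_i)\Big|^2\le\Theta.
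$$
By \eqref{chord}, this is the claim.
\end{proof}

We will also need a classical fact. Let $\nu$ be a probability measure on a unit sphere and let $\nu_0$ be the uniform one. As $\int(\zeta\cdot\zeta')^md\nu_0(\zeta')$ is constant on the sphere,
\begin{equation}\label{moments}
\iint(\zeta\cdot\zeta')^md\nu d\nu-\iint(\zeta\cdot\zeta')^md\nu_0d\nu_0=\Big|\int\zeta^{\otimes m}d(\nu-\nu_0)\Big|^2\ge0.
\end{equation}
For $0\le\kappa<2$, we have $(1-t)^{\kappa/2}=1-\sum_{m\ge1}a_mt^m$ with $a_m\ge0$ and $\sum_ma_m\le1$. Together with \eqref{moments}, this gives Bj\"orck's inequality \cite{Bj}: on $\Sph^d$,
\begin{equation}\label{bjorck}
\iint|\zeta-\zeta'|^\kappa d\nu d\nu\le c_d(-\kappa).
\end{equation}
The same series bounds $\eta$. Indeed, $2^{-\kappa/2}c_\a(-\kappa)$ is the mean of $(1-t)^{\kappa/2}$ for the probability density proportional to $(1-t^2)^{\a/2-1}$ on $(-1,1)$. The odd moments of this density vanish and the even ones are at most $1/(\a+1)$. The mean thus lies in $[\a/(\a+1),1]$, and so $\eta\le1+1/\a$.

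In view of \eqref{vol}, the inequality \eqref{hls} is a consequence of the following conformally invariant version.

\begin{theorem}\label{conf} Let $0<\lambda<\a\le d$ and $p=\frac{2\a}{2\a-\lambda}$. Then, for all $f,g\ge0$,
$$
\iint\frac{f(x)g(y)}{|x-y|^{\lambda}}\,d\mu(x)d\mu(y)\le \eta\, c_\a(\lambda)\langle\mu\rangle_\a^{\lambda/\a}\|f\|_p\|g\|_p.
$$
\end{theorem}

\begin{proof}
Multiplying $\mu$ by a constant, we may suppose that $\langle\mu\rangle_\a=1$, so that $\|J\|_\a\le1$ for all $a$ and $b$. By monotone convergence, it suffices to bound the supremum $\Lambda$ of Lemma~\ref{key} with $n=2$, $\theta_1=\theta_2=1/p$ and
$$
k(x,y)=1_B(x)\big(\varepsilon+|x-y|^2\big)^{-\lambda/2}1_B(y),
$$
where $B$ is a large closed ball and $\varepsilon>0$. On $B\times B$, this kernel is a uniform limit of finite sums of products. The bilinear form is therefore weakly continuous on bounded subsets of $L^p\times L^p$, and the supremum is attained. The kernel is also positive semidefinite, being a superposition of Gaussians. So, by the Cauchy--Schwarz inequality, the supremum is attained at a pair $(f,f)$. Lemma~\ref{key} now gives
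\begin{equation}\label{step}
2(2-p)\Lambda\le\iint|x-y|^{2-\lambda}(Jf)(x)(Jf)(y)\,d\mu(x)d\mu(y).
\end{equation}
On the other hand, the functional equation of the Gamma function gives
\begin{equation}\label{rec}
c_\a(\lambda-2)=\frac{4(\a-\lambda)}{2\a-\lambda}\,c_\a(\lambda)=2(2-p)\,c_\a(\lambda).
\end{equation}
It remains to bound the right-hand side of \eqref{step} by $\eta\,c_\a(\lambda-2)$, which we do by induction on $\lceil\lambda/2\rceil$.

Suppose first that $\lambda\le2$, so that $\kappa=2-\lambda$. As the conjugate of $p$ is $2\a/\lambda$, H\"older's inequality shows that the measure $J^{\lambda/2}f\,d\mu$ has mass at most one. Let $m$ be its image under $S$. By \eqref{chord} and \eqref{bjorck}, the right-hand side of \eqref{step} is
$$
\iint|\zeta-\zeta'|^\kappa\,dm\,dm\le c_d(-\kappa)=\eta\,c_\a(\lambda-2).
$$

If $\lambda>2$, we apply the theorem with $\lambda-2$ in place of $\lambda$. This leaves $\eta$ unchanged, and the new Lebesgue exponent is given by $1/\tilde p=1/p+1/\a$. We conclude by H\"older's inequality, since $\|Jf\|_{\tilde p}\le\|J\|_\a\|f\|_p\le1$.
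\end{proof}

We turn to the cases of equality in Theorem~\ref{main}, with $\lambda$ even. If $\mu$ is Lebesgue measure on an $\a$-plane through $b$, then $S$ carries $J^\a d\mu$ to the surface measure of a great sphere. For $f=J^{\a/p}$, both sides of \eqref{hls} are then equal to $\sigma_\a^2c_\a(\lambda)$, by \eqref{chord}. If $b$ is not in the plane, we can project it onto the plane and enlarge $a$.

Conversely, suppose that equality holds, and normalise so that $\langle\mu\rangle_\a=\|f\|_p=1$. Then we have equality in \eqref{vol}, and $(f,f)$ is a maximiser in Theorem~\ref{conf}. We can thus apply Lemma~\ref{key} to the untruncated kernel. Every subsequent inequality in the proof must be an equality, and the last one forces $\|J\|_\a=1$ and $f^p=J^\a$. The image $\nu$ of $J^\a d\mu$ under $S$ is therefore a probability measure. By \eqref{chord} and \eqref{mob}, it satisfies
\begin{equation}\label{nu}
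\iint\frac{d\nu\,d\nu}{|\zeta-\zeta'|^{\lambda}}=c_\a(\lambda),\qquad\int\frac{d\nu(\zeta)}{(1-v\cdot\zeta)^\a}\le\frac1{(1-|v|^2)^{\a/2}},\quad|v|<1.
\end{equation}

Let $\beta$ be the probability measure on $(0,1)$ with density proportional to $u^{\lambda/2-1}(1-u)^{\a-\lambda/2-1}$. We have
$$
\int_0^1\frac{d\beta(u)}{(1-ut)^\a}=\frac{1}{(1-t)^{\lambda/2}},\qquad\int_0^1\frac{d\beta(u)}{(1-u^2)^{\a/2}}=2^{\lambda/2}c_\a(\lambda).
$$
The first formula is Euler's integral, and the second becomes a Beta integral in the variable $2u/(1+u)$. Now take $v=u\zeta'$ in \eqref{nu} and integrate with respect to $d\nu(\zeta')d\beta(u)$. The two sides become equal. By continuity in $u$, it follows that
\begin{equation}\label{gen}
\iint\frac{d\nu\,d\nu}{(1-u\,\zeta\cdot\zeta')^\a}=\frac1{(1-u^2)^{\a/2}},\qquad0<u<1.
\end{equation}

Consider the matrix $Q=(\a+1)\int\zeta\otimes\zeta\,d\nu$, which has trace $\a+1$. Expanding the inequality in \eqref{nu} to second order at $v=0$ gives $\int\zeta\,d\nu=0$ and $0\le Q\le I$. Comparing the coefficients of $u^2$ in \eqref{gen} gives $\Tr Q^2=\a+1$. Hence $Q$ is a projection, $\a$ is an integer, and $\nu$ is supported on a great $\a$-sphere. The uniform measure on that sphere also satisfies \eqref{gen}, because it arises from the case of equality found above. By \eqref{moments}, the two measures have the same moments, and so they coincide.

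Thus $\mu$ is a multiple of the surface measure of an $\a$-plane or of a round $\a$-sphere. In both cases the surface measure has conformal volume $\sigma_\a$. For the sphere, its Frostman constant is at least $\sigma_\a>\omega_\a$, which is incompatible with equality in \eqref{vol}. This completes the proof of Theorem~\ref{main}. \qed

\section{Trilinear estimates and orthonormal functions}

For the case $p=3$ of Theorem~\ref{ons}, we need a sharp estimate for three functions. The induction requires us to allow unequal exponents. Given $\vec\lambda=(\lambda_1,\lambda_2,\lambda_3)$, put
$$
\ell:=\lambda_1+\lambda_2+\lambda_3,\qquad\theta_l:=1-\frac{\ell-\lambda_l}{2\a},\qquad
c_\a(\vec\lambda):=\frac{\Gamma(\a)^2\,\Gamma(\a-\frac\ell2)}{2^\ell\,\Gamma(\frac\a2)^3}\prod_{l=1}^3\frac{\Gamma(\frac{\a-\lambda_l}2)}{\Gamma(\a\theta_l)}.
$$

\begin{theorem}\label{tri} Let $\lambda_1,\lambda_2,\lambda_3\in[0,\a)$ be even integers with $\ell<2\a$. Then
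$$
\iiint\frac{f_1(x_1)f_2(x_2)f_3(x_3)\,d\mu(x_1)d\mu(x_2)d\mu(x_3)}{|x_2-x_3|^{\lambda_1}|x_3-x_1|^{\lambda_2}|x_1-x_2|^{\lambda_3}}\le c_\a(\vec\lambda)\langle\mu\rangle_\a^{\ell/\a}\prod_{l=1}^3\|f_l\|_{1/\theta_l}
$$
for all $f_l\ge0$. Equality holds for Lebesgue measure on an $\a$-plane through $b$ and $f_l=J_{a,b}^{\a\theta_l}$.
\end{theorem}

\begin{proof}
We normalise $\langle\mu\rangle_\a=1$ and induct on $\ell$. Suppose first that one of the exponents vanishes, say $\lambda_3$, in which case $c_\a(\vec\lambda)=c_\a(\lambda_1)c_\a(\lambda_2)$. By Theorem~\ref{conf}, the integral operator with kernel $|x-y|^{-\lambda}$ maps $L^{2\a/(2\a-\lambda)}$ to $L^{2\a/\lambda}$ with norm at most $c_\a(\lambda)$ when $\lambda$ is even; this is trivial for $\lambda=0$. We apply this to $f_1$ and $f_2$ and use H\"older's inequality in $x_3$.

Suppose now that all the exponents are at least two. If $\{i,j,l\}=\{1,2,3\}$, then lowering $\lambda_l$ by two increases $\theta_i$ and $\theta_j$ by $1/\a$ and leaves $\theta_l$ unchanged. Hence
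$$
\theta_i\theta_j\,c_\a(\vec\lambda-2e_l)=\frac{(2\a-\ell)(\a-\lambda_l)}{\a^2}\,c_\a(\vec\lambda).
$$
As $\Theta=\theta_1+\theta_2+\theta_3=3-\ell/\a>1$, summing over $l$ gives
\begin{equation}\label{rec3}
\sum_{l=1}^3\theta_i\theta_j\,c_\a(\vec\lambda-2e_l)=\Theta(\Theta-1)\,c_\a(\vec\lambda).
\end{equation}
We truncate the three factors of the kernel as before, so that a maximiser exists, and apply Lemma~\ref{key}. The term indexed by $i<j$ is at most $\theta_i\theta_j$ times the trilinear form with exponents $\vec\lambda-2e_l$, evaluated at $Jf_i$, $Jf_j$ and $f_l$. By the induction hypothesis, H\"older's inequality and $\|J\|_\a\le1$, that form is at most $c_\a(\vec\lambda-2e_l)$. So \eqref{rec3} yields $\Lambda\le c_\a(\vec\lambda)$, and we remove the truncation by monotone convergence.

For the last assertion we can take $d=\a$. Let $I(\vec\lambda)$ be the mean of the kernel over $(\Sph^\a)^3$. By \eqref{chord}, the form at $f_l=J_{a,b}^{\a\theta_l}$ equals $\sigma_\a^3I(\vec\lambda)$, so we must show that $I(\vec\lambda)=c_\a(\vec\lambda)$. This is clear if one exponent vanishes. In general, let $\E$ denote expectation on $(\Sph^\a)^3$ with density proportional to the kernel. The value of the form does not depend on $(a,b)$, and by \eqref{mob} this means that
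$$
\E\prod_{l=1}^3\Big(\frac{\sqrt{1-|v|^2}}{1-v\cdot\zeta_l}\Big)^{\a\theta_l}=1,\qquad v\in\R^{\a+1},\quad|v|<1.
$$
Taking the Laplacian at $v=0$, we find $\a^2\E|\sum_l\theta_l\zeta_l|^2+\a\Theta-\a(\a+1)\Theta=0$, that is, $\E|\sum_l\theta_l\zeta_l|^2=\Theta$. Expanding the square as in Lemma~\ref{key}, we see that $I$ also satisfies \eqref{rec3}, and so $I=c_\a$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ons}]
We have $\lambda=2\a/q$ and $P=\a/(\a-\lambda)$. By \eqref{dual} and \eqref{vol}, it suffices to show that the operator $K$ on $L^2(d\mu)$ with kernel $V(x)^{1/2}|x-y|^{-\lambda}V(y)^{1/2}$ satisfies
$$
\|K\|_{\Sch^r}\le C_p\langle\mu\rangle_\a^{\lambda/\a}\|V\|_P,
$$
where $r=\infty,3,2$ for $p=2,3,4$ respectively. For $r=\infty$, this follows from Theorem~\ref{conf} and H\"older's inequality. For $r=2,3$, we have
$$
\|K\|_{\Sch^r}^r=\int\prod_{l=1}^r\frac{V(x_l)\,d\mu(x_l)}{|x_l-x_{l+1}|^\lambda},\qquad x_{r+1}:=x_1.
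$$
Indeed, this holds for the truncated kernels, which define nonnegative Hilbert--Schmidt operators, and both sides converge monotonically as the truncation is removed. If $r=2$, then $q>4$ means that $2\lambda<\a$, and we apply Theorem~\ref{conf} with the even exponent $2\lambda$. If $r=3$, then $q>3$ means that $3\lambda<2\a$, and we apply Theorem~\ref{tri} with $\vec\lambda=(\lambda,\lambda,\lambda)$. In both cases the Lebesgue exponent is $P$. For Lebesgue measure on a plane through $b$, the choice $V=J^{\a-\lambda}$ gives equality for all three values of $r$.
\end{proof}

\section{Proof of Theorem~\ref{heat}}

The hypotheses say that $1<P<r<\infty$ and $r\notin(2,3)$. We keep $r$ fixed and consider
$$
A(y):=\frac{\tanh ry}{\tanh y},\qquad B(y):=1-\frac{\cosh(r-2)y}{\cosh ry}=2\big(A(y)-1\big)\sinh^2y,\qquad y\ge0,
$$
where $A(0)=r$. The first function will come from the second variation, and the second from differentiating the kernel.

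\begin{lemma}\label{convex} The function $A$ decreases strictly from $r$ to $1$, and $0\le B<1$. Moreover, $B$ is a decreasing and convex function of $A$.
\end{lemma}

\begin{proof}
As $|r-2|<r$, the function $B$ increases from $0$ to $1$. Write $s_c(y)=\sinh cy$, and put $u=s_{r+1}/s_{r-1}$ and $v=s_{r-3}/s_{r-1}$. The addition formulae give
$$
A=1+\frac2{u-1},\qquad B=1-\frac{1-v}{u-1}.
$$
Since $u$ increases strictly to infinity, the claim about $A$ follows. Regarding $v$ as a function of $u$, and putting $\xi=(A-1)/2$, we have $B=1-\xi+\xi\,v(1+1/\xi)$. So it suffices to show that $v$ is convex in $u$. From the identity
$$
s_b^2\,(s_c/s_b)'=(c^2-b^2)\int_0^ys_cs_b,
$$
we obtain
$$
\frac{dv}{du}=\frac{2-r}{r}\cdot\frac{\int_0^ys_{r-3}\,s_{r-1}}{\int_0^ys_{r+1}\,s_{r-1}}.
$$
The second factor is an average of $s_{r-3}/s_{r+1}$ over $[0,y]$, with a fixed positive weight. As $|r-3|<r+1$, it is nonincreasing if $r\ge3$ and nondecreasing if $r\le2$. In both cases $dv/du$ is nondecreasing.
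\end{proof}

We first treat finitely supported measures $\sum_im_i\delta_{x_i}$, with $m_i>0$ and distinct points $x_i\in\R^d$. Given $V_i\ge0$ and $\tau\ge0$, consider the matrix
$$
K=K(V,\tau):=\Big(\sqrt{m_iV_i}\,e^{-\pi\tau|x_i-x_{i'}|^2}\sqrt{m_{i'}V_{i'}}\Big)_{i,i'}.
$$

\begin{lemma}\label{finite} Let $\tau>0$, and suppose that
\begin{equation}\label{gauss}
\sum_im_ie^{-\pi\beta|x_i-b|^2}\le M\beta^{-\a/2},\qquad b\in\R^d,\quad0<\beta\le q\tau.
\end{equation}
Then $\|K(V,\tau)\|_{\Sch^r}\le G^\a\tau^{-\a/q}M^{2/q}\big(\sum_im_iV_i^P\big)^{1/P}$.
\end{lemma}

\begin{proof}
Put $\tau_0=q\tau/2$. For $0\le z\le2/q$, let $P_z=1/(1-z)$ and
$$
\Phi(z,V):=\log\|K(V,\tau_0z)\|_{\Sch^r}-\frac1{P_z}\log\sum_im_iV_i^{P_z},\qquad F(z):=\max_{V\ne0}\Phi(z,V).
$$
By homogeneity, the maximum can be taken over a simplex, so it exists and $F$ is continuous. At $z=0$ the matrix has rank one and $F(0)=0$. Our aim is to bound $F(2/q)$.

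Fix $z>0$ and a maximiser $V$. We discard the points at which $V_i=0$, so that $K$ is positive definite, and we denote its eigenvalues by $k_j$. Let $\rho_i$ be the probability vector proportional to $m_iV_i^{P_z}$. We regard a real function $\psi$ of the points as a diagonal matrix, and write $\psi_{jl}$ for its entries in an orthonormal eigenbasis of $K$. Replacing $V$ by $Ve^{t\psi}$ replaces $K$ by $K_t=e^{t\psi/2}Ke^{t\psi/2}$, and
$$
\frac{d}{dt}\Tr K_t^r=r\Tr(\psi K_t^r).
$$
Thus the vanishing of the first variation of $\Phi$ says that
\begin{equation}\label{first}
\frac{\Tr(\psi K^r)}{\Tr K^r}=\sum_i\psi(x_i)\rho_i.
\end{equation}
Differentiating again, with the divided difference formula for the derivative of a matrix function, we find
$$
\frac1r\frac{d^2}{dt^2}\Tr K_t^r\Big|_{t=0}=\sum_{j,l}|\psi_{jl}|^2\,\frac{k_j+k_l}2\,\frac{k_j^r-k_l^r}{k_j-k_l}=\sum_{j,l}|\psi_{jl}|^2\,\frac{k_j^r+k_l^r}2\,A(y_{jl}),
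$$
where $y_{jl}=\frac12|\log(k_j/k_l)|$.

We apply this to the coordinates $X^1,\dots,X^d$ of $x-b$, where $b=\sum_i\rho_ix_i$. Set
$$
w_{jl}:=\frac{k_j^r+k_l^r}{2\Tr K^r}\sum_{n=1}^d|X^n_{jl}|^2,\qquad W:=\sum_{j,l}w_{jl}=\sum_i\rho_i|x_i-b|^2,
$$
where the last identity is \eqref{first} with $\psi=|x-b|^2$. For $\psi=X^n$ both sides of \eqref{first} vanish. The second variations of $\Phi$ are nonpositive, so summing them over $n$ gives
$$
\sum_{j,l}w_{jl}A(y_{jl})\le P_zW.
$$
As $1<P_z<r$, there is a unique $y_z>0$ with $A(y_z)=P_z$. By Lemma~\ref{convex} and Jensen's inequality,
\begin{equation}\label{jensen}
\sum_{j,l}w_{jl}B(y_{jl})\ge B(y_z)W.
\end{equation}

Next we differentiate in $z$, with $V$ fixed. As $\partial_\tau K=-\pi\sum_n[X^n,[X^n,K]]$, we have
$$
\partial_\tau\log\|K\|_{\Sch^r}=-\frac{\pi}{\Tr K^r}\sum_{n,j,l}|X^n_{jl}|^2(k_j-k_l)(k_j^{r-1}-k_l^{r-1})=-2\pi\sum_{j,l}w_{jl}B(y_{jl}).
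$$
The second term of $\Phi$ contributes $\sum_i\rho_i\log(m_i/\rho_i)$ to $\partial_z\Phi$. Put $\beta_z=2\tau_0B(y_z)\le q\tau$. By \eqref{jensen}, the concavity of the logarithm and \eqref{gauss}, we find that
\begin{equation}\label{dini}
\partial_z\Phi(z,V)\le\sum_i\rho_i\log\frac{m_ie^{-\pi\beta_z|x_i-b|^2}}{\rho_i}\le\log M-\frac\a2\log\beta_z.
\end{equation}
Since $F(z)-F(z-h)\le\Phi(z,V)-\Phi(z-h,V)$, the upper left Dini derivative of $F$ at $z$ obeys the same bound.

We compare $F$ with
$$
F_0(z):=\a\log G_z-\frac{\a z}2\log(\tau_0z),
$$
where $G_z$ is the constant $G$ with $P_z$ in place of $P$. The logarithmic derivative in $y$ of the quotient defining $G_z$ is $(A(y)/P_z-1)\coth ry$, so the supremum is attained at $y_z$. Therefore
$$
F_0'(z)=-\frac\a2\log\big(4\tau_0\,zP_z\sinh^2y_z\big)=-\frac\a2\log\beta_z,
$$
where we used $zP_z=A(y_z)-1$. By \eqref{dini}, the continuous function $F(z)-F_0(z)-z\log M$ is nonincreasing on $(0,2/q]$. Testing $G_z$ with a large fixed $y$ shows that $\liminf_{z\to0}F_0(z)\ge0=F(0)$. Hence $F(2/q)\le F_0(2/q)+\frac2q\log M$, as required.
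\end{proof}

To deduce Theorem~\ref{heat}, we normalise $[\mu]_\a=\omega_\a$, so that \eqref{cake} gives
$$
\int e^{-\pi\beta|x-b|^2}d\mu(x)\le\beta^{-\a/2},\qquad b\in\R^d,\quad\beta>0.
$$
Put $\tau=1/(8\pi t)$, and let $e_x\in L^2(\R^d)$ be the heat kernel at time $t$ centred at $x$, scaled to have unit norm. Then $\langle e_x,e_y\rangle=e^{-\pi\tau|x-y|^2}$. For $T=e^{t\Delta}$, the operator in \eqref{dual} has the same nonzero eigenvalues as $\tau^{d/2}H$, where
$$
H:=\int V(x)\,|e_x\rangle\langle e_x|\,d\mu(x).
$$
So we must prove that $\|H\|_{\Sch^r}\le G^\a\tau^{-\a/q}\|V\|_P$ for bounded $V\ge0$ of compact support.

Partition the support of $V$ into finitely many cells of diameter at most $\varepsilon$. For each cell of positive measure, let $x_i$ be one of its points, $m_i$ its measure and $V_i$ the mean of $V$ over it. Then $\sum_im_iV_i^P\le\|V\|_P^P$. The sum in \eqref{gauss} is at most $\beta^{-\a/2}+C\varepsilon\sqrt\beta$, so \eqref{gauss} holds with $M\to1$ as $\varepsilon\to0$. The matrix $K(V,\tau)$ has the same nonzero eigenvalues as $\sum_im_iV_i|e_{x_i}\rangle\langle e_{x_i}|$, which converges to $H$ in trace norm. The estimate now follows from Lemma~\ref{finite}.

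Finally, let $\mu$ be Lebesgue measure on $\R^\a$. By scaling we can take $\tau=1$, and we choose $V(x)=e^{-4\pi|x|^2\sinh^2y}$. By Mehler's formula, $H$ is unitarily equivalent, on the complement of its kernel, to the $\a$-fold tensor power of an operator with eigenvalues $e^{-(2j+1)y}$, $j\ge0$. Thus
$$
\|H\|_{\Sch^r}=(2\sinh ry)^{-\a/r},\qquad\|V\|_P=(2\sqrt P\,\sinh y)^{-\a/P},
$$
and the best choice of $y$ gives equality. \qed

\section{Applications to eigenvalue bounds}

Let $0<\lambda=d-2s<\a\le d$ and $\vartheta=\a/(\a-\lambda)$, and let $0\le V\in L^\vartheta(d\mu)$. We define the number $N_s(V\mu)$ of negative eigenvalues of $(-\Delta)^s-V\mu$ as the largest dimension of a subspace of $C_c^\infty(\R^d)$ on which the form
$$
\|D^su\|^2_{L^2(\R^d)}-\int V|u|^2d\mu
$$
is negative definite. With $q=2\a/\lambda$, Theorem~\ref{conf}, \eqref{vol} and duality give
\begin{equation}\label{sob}
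\|u\|_{L^q(d\mu)}^2\le C_\mu\|D^su\|^2_{L^2(\R^d)},\qquad C_\mu:=\eta\,A_{d,s}\,c_\a(\lambda)\Big(\frac{\sigma_\a}{\omega_\a}[\mu]_\a\Big)^{\lambda/\a}.
\end{equation}
To count eigenvalues, we use a theorem of Levin and Solomyak \cite{LS}, with the constant as stated by Frank, Lieb and Seiringer \cite{FLS}.

\begin{theoremB} Let $\mathcal{E}$ be a Dirichlet form on $L^2$ of a $\sigma$-finite measure space. Suppose that $\|u\|_q^2\le C\,\mathcal{E}(u)$ on its domain, where $q>2$, and let $\vartheta=q/(q-2)$. Then, for $V\ge0$, the form $\mathcal{E}(u)-\int V|u|^2$ has at most $e^{\vartheta-1}C^\vartheta\int V^\vartheta$ negative eigenvalues.
\end{theoremB}

\begin{theorem}\label{clr} We have $N_s(V\mu)=0$ whenever $C_\mu^\vartheta\int V^\vartheta d\mu\le1$. If $\a\in\N$ and $d-2s$ is even, the number $1$ cannot be increased. If $s\le1$, then
$$
N_s(V\mu)\le e^{\vartheta-1}C_\mu^\vartheta\int V^\vartheta d\mu.
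$$
\end{theorem}

\begin{proof}
The first claim follows from \eqref{sob} and H\"older's inequality. For the second, take Lebesgue measure on a plane, for which \eqref{sob} is sharp. Choose an almost optimal $u\in C_c^\infty(\R^d)$, and let $V$ be a multiple of $|u|^{q-2}$ just large enough to make the form negative at $u$.

For the third claim, let $\phi_\varepsilon$ be a Gaussian approximation to the identity, and put
$$
w_\varepsilon=\mu*\phi_\varepsilon,\qquad V_\varepsilon=\frac{(V\mu)*\phi_\varepsilon}{w_\varepsilon}.
$$
The function $w_\varepsilon$ is positive, bounded and continuous. We have $[w_\varepsilon dx]_\a\le[\mu]_\a$, because this measure is an average of translates of $\mu$. By Jensen's inequality, $\int V_\varepsilon^\vartheta w_\varepsilon\,dx\le\int V^\vartheta d\mu$. For $s\le1$, the form $\|D^su\|^2_{L^2(\R^d)}$ with domain $\dot H^s\cap L^2(w_\varepsilon dx)$ is a Dirichlet form on $L^2(w_\varepsilon dx)$. So \eqref{sob} and Theorem B give the desired bound for $N_s(V_\varepsilon w_\varepsilon dx)$, uniformly in $\varepsilon$. Finally,
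$$
\int|u|^2V_\varepsilon w_\varepsilon\,dx=\int(|u|^2*\phi_\varepsilon)V\,d\mu\to\int|u|^2V\,d\mu,
$$
uniformly on the unit sphere of any finite-dimensional subspace of $C_c^\infty(\R^d)$. If the form with potential $V\mu$ is negative definite on such a subspace, then so is the mollified form for small $\varepsilon$. This completes the proof.
\end{proof}

It remains to insert the numbers for Corollary~\ref{shell}, where $s=1$. For $d=4$ and $\a=3$, we have $\vartheta=3$, $\eta=1$, $A_{4,1}=1/(4\pi^2)$, $c_3(2)=1$ and $\sigma_3/\omega_3=3\pi/2$, so that
$$
C_\mu^3=\frac{9}{256\pi^4}[\mu]_3^2.
$$
For $d=3$ and $\a=2$, we have $\vartheta=2$, $\eta=16/(5\pi)$, $A_{3,1}=1/(4\pi)$, $c_2(1)=1$ and $\sigma_2/\omega_2=4$, so that
$$
C_\mu^2=\frac{\eta^2}{4\pi^2}[\mu]_2=\frac{64}{25\pi^4}[\mu]_2.
$$
This gives the upper bound for $L$. For the plane, testing with $f=J^{\a/p}$ shows that the constant in \eqref{sob} cannot be smaller than $C_\mu/\eta$. The lower bound for $L$ then follows as in the second claim of Theorem~\ref{clr}.

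\end{document}
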